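\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\title[Probabilistically 3-Engel groups]{Probabilistically 3-Engel groups and a variation of P. M. Neumann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F45, 20P05, 20E18}
\begin{abstract}
Let $G$ be a finite group in which two random elements satisfy $[x,y,y,y]=1$ with probability at least $\epsilon>0$. We show that $G$ has a normal $m$-Engel subgroup such that both $m$ and the index are bounded in terms of $\epsilon$ alone. If $G$ has $d$ generators, then it has a normal subgroup of $(d,\epsilon)$-bounded index whose nilpotency class is at most an absolute constant. Consequently, a profinite group satisfying the third Engel law with positive probability has an open subgroup that is boundedly Engel and locally nilpotent.
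\end{abstract}

\maketitle

\section{Introduction}

For elements $x,y$ of a group put $[x,{}_1y]=[x,y]$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. A group is $n$-Engel if it satisfies the law $[x,{}_ny]=1$. The BFC-theorem has a probabilistic counterpart, due to P. M. Neumann \cite{pmn}: a finite group in which two random elements commute with probability at least $\epsilon$ has a normal subgroup $H$ with $[G:H]$ and $|H'|$ bounded in terms of $\epsilon$. One would like to know what happens when commutativity is replaced by another law.

For the law $[x_1,\dots,x_k]=1$ this was studied by Shalev \cite{shalev} and by Martino, Tointon, Valiunas and Ventura \cite{mtvv} in groups with boundedly many generators. Eberhard and Shumyatsky \cite{ebeshu} treated the case $k=3$ without that restriction, and Shumyatsky \cite{shu} proved that a group whose $\gamma_k$-values have boundedly many conjugates is virtually nilpotent. A main step in both \cite{ebeshu} and \cite{shu} is to pass, in a metabelian group, from an Engel condition on a coset to an Engel condition on a subgroup. Here we take an Engel condition as the hypothesis, and we make no assumption on the structure of the group.

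For a finite group $G$ let $Pr(G)$ be the proportion of pairs $(x,y)\in G\times G$ with $[x,y,y,y]=1$.

\begin{theorem}\label{main} A finite group $G$ with $Pr(G)\geq\epsilon>0$ has a normal $m$-Engel subgroup of $\epsilon$-bounded index, where $m$ is $\epsilon$-bounded.
\end{theorem}

A quantity is called ``$(a,b,\dots)$-bounded'' if it has an upper bound depending on $a,b,\dots$ only.

One cannot take $m=3$. In the $3$-groups constructed in \cite[Section 2]{ebeshu} the subgroup $\gamma_4$ has order $3$, and $[x,y,y,y]$ is the product of a nondegenerate alternating form in $x,y$ and a nondegenerate quadratic form in $y$. For these groups $Pr(G)\geq1/3$, while the least index of a $3$-Engel subgroup is unbounded.

When the number of generators is bounded we obtain nilpotency, of a class that does not depend on $\epsilon$.

\begin{theorem}\label{main2} There is an absolute constant $c$ such that every $d$-generated finite group $G$ with $Pr(G)\geq\epsilon>0$ has a nilpotent normal subgroup of class at most $c$ and $(d,\epsilon)$-bounded index.
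\end{theorem}

For a profinite group we define $Pr(G)$ using the normalized Haar measure.

\begin{theorem}\label{profinite} A profinite group $G$ with $Pr(G)>0$ has an open normal subgroup which is locally nilpotent and $m$-Engel for some $m$.
\end{theorem}

Following Larsen and Shalev \cite{ls1}, call a word a probabilistic identity of a residually finite group if it takes the value $1$ with positive probability in the profinite completion. They asked whether a finitely generated residually finite group with a probabilistic identity must satisfy a law \cite[Problem 10]{ls1}. For the third Engel word the answer is affirmative, even without finite generation.

\begin{corollary}\label{rf} If $[x,y,y,y]$ is a probabilistic identity of a residually finite group $G$, then $G$ is virtually $m$-Engel for some $m$. If in addition $G$ is finitely generated, then it is virtually nilpotent.
\end{corollary}

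Earlier work on Engel probabilities includes the gap theorem for the $2$-Engel word of Delizia, Jezernik, Moravec and Nicotera \cite{djmn} and the study of wreath products by de las Heras, Toti and Vannacci \cite{htv}. Probabilistic identities in linear groups and in pro-$p$ groups are considered in \cite{ls1} and \cite{kotvw}.

The natural goal is to prove Theorem \ref{main} for every Engel word. We have not reached it: our argument rests on a ring-theoretic calculation (Section 3) which is specific to $[x,y,y,y]$, and nothing is claimed here about $[x,{}_ny]$ with $n\geq4$. The calculation starts by differentiating, on abelian normal sections, a relation that survives perturbation of the variables. This device was also used by Peng and Yang \cite[Lemma 2.4]{py} for periodic profinite groups.

{\bf Notation.} We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and modules are right modules. Put
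$$w(x,y)=[y,y^{y^x}].$$
If $u=y^{-1}$, then $[x,y]=u^xy$ and $[x,y,y]=(u^{u^x})^yy$. Hence $[x,y,y,y]=1$ if and only if $w(x,y^{-1})=1$, and $Pr(G)$ is also the probability that $w=1$. From now on we work with $w$, and $l$ denotes its length.

If $N$ is normal in $G$, an \emph{$N$-box} is a set $xN\times yN$ with $x,y\in G$. Its \emph{density} is the proportion of its pairs that satisfy $w=1$. The average density of the $N$-boxes is $Pr(G)$. For a $p$-group $P$ we put $\lambda_1(P)=P$ and $\lambda_{i+1}(P)=\lambda_i(P)^p[\lambda_i(P),P]$.

\section{Preliminaries}

We begin with the results that will be quoted. The first is P. Hall's criterion \cite{hall}.

\begin{theorem}\label{hall} If $N$ is normal in $G$ and both $N$ and $G/N'$ are nilpotent, then $G$ is nilpotent, and its class is bounded in terms of their classes.
\end{theorem}

The next theorem is due to Zelmanov \cite{ze1,ze2,ze3}.

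\begin{theorem}\label{zelm}
\begin{enumerate}
\item A $d$-generated finite $p$-group of exponent dividing $e$ has $(d,e)$-bounded order.
\item An $n$-Engel Lie algebra over $\mathbb Q$ is nilpotent of $n$-bounded class.
\end{enumerate}
\end{theorem}

The three parts of the following theorem are due, respectively, to Detomi and Shumyatsky \cite{DS}, to Larsen and Shalev \cite{ls2}, and to Thompson \cite[X.8.13]{hb}. The second depends on the classification of finite simple groups.

\begin{theorem}\label{quoted} Let $G$ be a finite group.
\begin{enumerate}
\item If a random element of a subgroup $V$ commutes with a random element of $G$ with probability at least $\epsilon$, then there are a normal subgroup $T$ of $G$ and a subgroup $U\leq V$ for which $[G:T]$, $[V:U]$ and $|[T,U]|$ are $\epsilon$-bounded.
\item If $Pr(G)\geq\epsilon$, then every nonabelian composition factor of $G$ has $\epsilon$-bounded order.
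\item If $G$ is nonabelian simple and $P\neq1$ is a Sylow $p$-subgroup with $p\geq5$, then $N_G(P)/C_G(P)$ is not a $p$-group.
\end{enumerate}
\end{theorem}

Let $F_2$ be the free group on $x,y$. The Fox derivatives $\partial_x,\partial_y\colon F_2\to\mathbb ZF_2$ are determined by $\partial_xx=\partial_yy=1$, $\partial_xy=\partial_yx=0$ and the rule $\partial(uv)=(\partial u)v+\partial v$. They satisfy
\begin{equation}\label{fox}
\begin{gathered}
u-1=(x-1)\partial_xu+(y-1)\partial_yu,\\
\partial(u^v)=(\partial u)v-(\partial v)(u^v-1).
\end{gathered}
\end{equation}
If $V$ is an abelian normal subgroup of a group $G$, then
\begin{equation}\label{lin} w(x\xi,y\eta)=w(x,y)\cdot(\xi\,\partial_xw+\eta\,\partial_yw)
\end{equation}
for $x,y\in G$ and $\xi,\eta\in V$, the derivatives being evaluated at $(x,y)$. For a finite $\langle x,y\rangle$-module $V$ put
$$\rho_V(x,y)=|V\partial_xw+V\partial_yw|.$$
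By \eqref{lin} the density of $xV\times yV$ is at most $1/\rho_V(x,y)$.

\begin{lemma}\label{markov} Suppose that $Pr(G)\geq\epsilon$, and let $V_1,\dots,V_j$ be distinct abelian factors of a normal series of the finite group $G$. Then the proportion of pairs with $\prod_i\rho_{V_i}(x,y)\leq2/\epsilon$ is at least $\epsilon/2$.
\end{lemma}
\begin{proof} For a term $N$ of the series define $Z_N(x,y)$ to be $0$ if $w(x,y)\notin N$, and otherwise to be the product of $\rho_{V_i}(x,y)$ over those $V_i$ that lie above $N$. The function $Z_N$ is constant on $N$-boxes, and so is $\rho_{V_i}$ if $V_i$ is the factor just below $N$. By \eqref{lin}, the mean of $Z_N$ does not increase as $N$ descends the series. So the mean of $Z_1$ is at most $1$, and the proportion of pairs with $Z_1>2/\epsilon$ is less than $\epsilon/2$. The remaining solutions of $w=1$ have the required property.
\end{proof}

\begin{lemma}\label{perm} Let $P$ be a normal $p$-subgroup of a finite group $G$, and let $X=x_0P\times y_0P$. Let $F$ be free on $x,y,z_1,\dots,z_d$, and let $S$ be the kernel of the map $F\to G/P$ with $x\mapsto x_0P$, $y\mapsto y_0P$, $z_i\mapsto1$. Put $U=S'S^p\langle z_1,\dots,z_d\rangle^F$. For any $u,v\in U$ and any $d$-tuple ${\bf g}$ of elements of $P$ the map
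$$(x,y)\mapsto\big(x\,u(x,y,{\bf g}),\ y\,v(x,y,{\bf g})\big)$$
is a permutation of $X$.
\end{lemma}
\begin{proof} Take two pairs in $X$ that agree modulo $\lambda_i(P)$. The section $\lambda_i(P)/\lambda_{i+1}(P)$ has exponent dividing $p$ and is centralized by $P$. Therefore each conjugate of a $z_j$, each $p$th power of an element of $S$ and each commutator of elements of $S$ takes the same value modulo $\lambda_{i+1}(P)$ at the two pairs. The same is then true of $u$ and $v$. If the pairs have equal images, they must agree modulo $\lambda_{i+1}(P)$. Induction on $i$ shows that the map is injective.
\end{proof}

Our last preliminary lemma uses the polynomial nature of word maps on nilpotent groups, in the spirit of \cite{mtvv}.

\begin{lemma}\label{poly} Let $N$ be a normal $p$-subgroup of class at most $j$ in a finite group $G$, and let $X$ be an $N$-box of density at least $\epsilon$. There is a positive integer $e$, depending only on $j$ and $\epsilon$, such that all values of $w$ on $X$ lie in a characteristic subgroup of $N$ of exponent dividing $e$.
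\end{lemma}
\begin{proof} Fix $(x,y)\in X$ and put $K=\lceil2(j+1)/\epsilon\rceil$. For $g,h\in N$ let $f(k)=w(xg^k,yh^k)$. At least half of the integers $k\in[1,K]$ are prime to $p$, and for each of these $(xg^k,yh^k)$ is uniformly distributed in $X$ when $g,h$ are random. So $g,h$ can be chosen in such a way that $f(k)=1$ for $j+1$ integers $k\in[1,K]$.

We have $f(k)=n_0n_1^k\cdots n_l^k$ with $n_i\in N$ and $n_0=w(x,y)$. Consider the largest group of class at most $j$ generated by symbols $n_0,\dots,n_l$ subject to the above $j+1$ relations. In the Mal'cev completion of its quotient by the torsion subgroup, $\log f(k)$ is a polynomial in $k$ of degree at most $j$, by the Baker--Campbell--Hausdorff formula. It has $j+1$ zeros and so vanishes. Thus $n_0=f(0)$ has finite order in this group. Only finitely many groups arise in this way for given $j$ and $K$, so $w(x,y)^{e'}=1$ for some $e'=e'(j,\epsilon)$. The elements of $N$ of order dividing $e'$ generate a characteristic subgroup of exponent dividing $(e')^j$.
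\end{proof}

\section{Cosets on which the law holds with high probability}

Our aim in this section is the following result.

\begin{theorem}\label{key} There are absolute constants $\delta>0$ and $m_0$ with the following property. Let $N$ be a normal $p$-subgroup of a finite group $G$, and suppose that some $N$-box has density greater than $1-\delta$. Then $(g^{48}-1)^{m_0}$ annihilates every abelian $G$-invariant section of $N$, for every $g\in N$.
\end{theorem}

Call a pair $(x,y)$ of units of a ring \emph{critical} if $\partial_xw$ and $\partial_yw$ vanish at it. By \eqref{fox} a critical pair satisfies $w(x,y)=1$. We use the abbreviations
$$a=y^x,\qquad b=y^a,\qquad t=y-1,\qquad r=a-1,\qquad s=b-1.$$
Since $w=y^{-1}y^b$, at a pair with $w=1$ formula \eqref{fox} gives
$$\partial w=(\partial y)s-(\partial b)t,\quad \partial b=(\partial y)a-(\partial a)s,\quad \partial a=(\partial y)x-(\partial x)r.$$
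Thus a critical pair satisfies
\begin{equation}\label{A} st=ts,\qquad ast=st,
\end{equation}
\begin{equation}\label{B} s=at-xst.
\end{equation}

\begin{lemma}\label{ring} If $(x,y)$ is a critical pair in a ring $R$, then
$$t^4=0,\qquad t^3x^{-1}t=0,\qquad txt^2\in Rt^3.$$
\end{lemma}
\begin{proof} We use \eqref{A} freely, and all equations are multiplied on the right. Multiplying $ta=as$ by $st$ we find that $st^2=s^2t$. Now \eqref{B} multiplied by $st$ gives $s^2t^2=0$, and hence $st^3=s^3t=0$.

Multiplying \eqref{B} by $t^2$ we get $st^2=at^3$. It follows that $t^3=st^2=at^3$ and $t^4=0$. Multiplying \eqref{B} by $s^2$ we get $s^3=s^2t=t^3$. Therefore $t^3a=as^3=t^3$, which is the second assertion, because $r=x^{-1}tx$.

Finally, \eqref{B} multiplied by $t$ shows that $at^2\equiv st$ modulo $Rt^3$. Then also $t^2\equiv a^{-1}st=st$. So $txt^2=xrt^2\in Rt^3$.
\end{proof}

In particular, $(y-1)^4$ belongs to the ideal of $\mathbb ZF_2$ generated by $\partial_xw$ and $\partial_yw$. Write it as a sum of $l_0$ terms of the form $\alpha(\partial w)\beta$. Then
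\begin{equation}\label{rank} |[V,{}_4y]|\leq\rho_V(x,y)^{l_0}
\end{equation}
for every finite $\langle x,y\rangle$-module $V$.

\begin{proposition}\label{coset} Let $\Gamma$ be a group of units of a ring $R$, let $N$ be normal in $\Gamma$, and suppose that all pairs in $xN\times y_0N$ are critical, where $x,y_0\in\Gamma$. Then $g^{48}-1$ is nilpotent for every $g\in N$.
\end{proposition}
\begin{proof} Let $\Lambda$ be the subring spanned by $\langle y_0\rangle N$. Fix $y\in y_0N$ and use the above abbreviations for the pair $(x,y)$.

Modulo $Rt^3$ the set $\Lambda t^2$ is spanned by the elements $nt^2$ with $n\in N$. Lemma \ref{ring}, applied to $(xn,y)$, shows that $txnt^2\in Rt^3$. More generally, $tx\Lambda t^2\subseteq Rt^3$. Hence $a$ acts trivially on the image $U$ of $\Lambda t^2$ in the left module $R/Rt^3$. As $tU\subseteq U$, the element $s=a^{-1}ta$ acts on $U$ as $t$ does. Now \eqref{B} yields $xt^2U=0$, that is,
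$$t^2\Lambda t^2\subseteq Rt^3.$$
On the other hand $t^3\Lambda$ is spanned by the elements $t^3n$, since $t^4=0$. Lemma \ref{ring} for the pairs $(xn^{-1},y)$ gives $t^3\Lambda x^{-1}t=0$. Consequently the ideal $J_y=\Lambda t^2\Lambda t^2\Lambda$ of $\Lambda$ satisfies $J_y(y^x-1)=0$. This is true for every element of $y_0N$. Since $J_yJ_{y'}\subseteq J_y\cap J_{y'}$, we obtain
\begin{equation}\label{two} J_yJ_{y'}\big((yy'^{-1})^x-1\big)=0\qquad(y,y'\in y_0N).
\end{equation}

Let $\mathfrak p$ be a prime ideal of $\Lambda$ and put $M=N\cap(1+\mathfrak p)$. This is a normal subgroup of $\langle y_0\rangle N$. The intersection of the prime ideals of a ring is nil, so it is enough to prove that $(g^{48}-1)^2\in\mathfrak p$. This is clear if $[N:M]\leq4$, and we assume that $[N:M]>4$.

Say that $y\in y_0N$ is \emph{ordinary} if $(y-1)^2\in\mathfrak p$. If neither $y$ nor $y'$ is ordinary, then $J_yJ_{y'}\not\subseteq\mathfrak p$, and \eqref{two} implies that $yy'^{-1}\in xMx^{-1}$. So the elements that are not ordinary lie in a single coset of a normal subgroup of index greater than $4$ in $N$. Hence, given $g,h\in N$, we can find $y\in y_0N$ such that $y$, $yg$, $yh$ and $ygh$ are all ordinary. There are two cases.

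1. Suppose that $2\notin\mathfrak p$. Take $h=g^{-1}$ and calculate in $\Lambda/\mathfrak p$, where $2$ is not a zero divisor. The equations $y+y^{-1}=2$ and $yg+(yg)^{-1}=2$ give
$$g^{-1}-1=-y(g-1)y.$$
The same holds with $g$ and $g^{-1}$ interchanged. So $\nu=g-1$ satisfies $\nu=y^2\nu y^2$. As $y^2=1+2t$, this means that $t\nu+\nu t+2t\nu t=0$. Multiplication by $t$ gives $t\nu t=0$, and therefore $y\nu y=\nu$. Thus $g^{-1}-1=1-g$, that is, $(g-1)^2\in\mathfrak p$.

2. Suppose that $2\in\mathfrak p$. An ordinary element has square $1$ modulo $\mathfrak p$, so $y$ inverts $g$, $h$ and $gh$ modulo $M$. It follows that $N/M$ is abelian and is inverted by $y_0$. The word $w$ is trivial on $xN\times y_0N$, so by \eqref{lin} the pair $(x,y_0)$ is critical in the endomorphism ring of $N/N'$. By Lemma \ref{ring}, $(y_0-1)^4$ annihilates $N/N'$. On the quotient $N/M$ it acts as multiplication by $16$. Hence $g^{16}\in M$.

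In both cases $(g^{48}-1)^2\in\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}] We use a generic ring, as in Amitsur's well-known method. Let $F$ be free on $x,y,z$ and let $Z=\langle z\rangle^F$. Apply Proposition \ref{coset} to the quotient of $\mathbb ZF$ by the ideal generated by the values of $\partial_xw$ and $\partial_yw$ on $xZ\times yZ$. We find that $(z^{48}-1)^{m_0}$ lies in this ideal for some $m_0$. Only finitely many pairs are needed to express it, say $(xu_i,yv_i)$ for $1\leq i\leq L$. Put $\delta=1/(2L)$.

Let $X$ be an $N$-box of density greater than $1-\delta$ and let $V=A/B$ be an abelian section, where $B\leq A\leq N$ are normal in $G$. Whether a pair is critical in the endomorphism ring of $V$ depends only on its $A$-box, and by \eqref{lin} a noncritical $A$-box has density at most $1/2$. So the proportion of noncritical pairs in $X$ is less than $1/L$. Fix $g\in N$. By Lemma \ref{perm} each of the $L$ maps
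$$(x,y)\mapsto\big(xu_i(x,y,g),\,yv_i(x,y,g)\big)$$
permutes $X$. Therefore some pair has all of its $L$ images critical, and then $(g^{48}-1)^{m_0}$ annihilates $V$.
\end{proof}

For boxes of small density we have the following consequence. It defines the constant $c$ of Theorem \ref{main2}.

\begin{corollary}\label{class} There is an absolute constant $c$, and for each $\epsilon>0$ a positive integer $e(\epsilon)$, such that the following holds. If $N$ is a normal $p$-subgroup of a finite group $G$ with $Pr(G)\geq\epsilon$, then the exponent of $\gamma_c(N)/\gamma_{c+1}(N)$ divides $e(\epsilon)$. In particular, $\gamma_c(N)=1$ if $p$ does not divide $e(\epsilon)$.
\end{corollary}
\begin{proof} By Theorem \ref{zelm}, all $3m_0$-Engel Lie algebras over $\mathbb Q$ have class at most some number $k$. Put $c=2k+1$.

Let $F$ be free on $z_1,\dots,z_k$, let $I$ be the augmentation ideal of $\mathbb ZF$, and let $\Omega$ be the quotient of $\mathbb ZF/I^{k+1}$ by the ideal generated by all $(g^{48}-1)^{m_0}$ with $g\in F$. The group $F$ acts unipotently on the finite-dimensional space $W=\Omega\otimes\mathbb Q$, and $(\log g)^{m_0}=0$ for $g\in F$. The Lie algebra $\mathfrak u$ of the Zariski closure of its image therefore consists of operators with zero $m_0$th power. The semidirect sum $W\rtimes\mathfrak u$ is $3m_0$-Engel, whence $W\mathfrak u^k=0$. Thus $(z_1-1)\cdots(z_k-1)$ has finite additive order $e_0$ in $\Omega$.

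We may assume that $\gamma_{c+1}(N)=1$. By Lemma \ref{poly} there is a characteristic subgroup $T$ of $N$, of exponent dividing a number $e$ that depends only on $\epsilon$, such that for $\bar N=N/T$ some $\bar N$-box in $G/T$ has density $1$. By Theorem \ref{key}, any $k$ elements of $\bar N$ make the abelian group $\gamma_{k+1}(\bar N)$ into an $\Omega$-module. So the exponent of $\gamma_c(\bar N)$ divides $e_0$, and we can take $e(\epsilon)=e_0e$.
\end{proof}

\section{The index of the Fitting subgroup}

\begin{lemma}\label{simple} For each nonabelian finite simple group $T$ there is $\theta<1$ such that, whenever $N\cong T^k$ is a normal subgroup of a finite group, every $N$-box has density at most $\theta^k$.
\end{lemma}
\begin{proof} We may assume that $w$ maps the box $X$ into $N$. Call a simple factor of $N$ \emph{active} if the corresponding coordinate of $w$ is not identically trivial on $X$. Let $k'$ be the number of active factors. We first show that $k'$ is a positive proportion of $k$.

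By Burnside's theorem $|T|$ has a prime divisor $p\geq5$. Let $P$ be a Sylow $p$-subgroup of $N$. Theorem \ref{quoted}(3) provides a prime $q\neq p$ and a Sylow $q$-subgroup $Q$ of $N_N(P)$ acting nontrivially on each of the $k$ components of $V_1=P/\Phi(P)$. Let $V_2=Z(Q/C_Q(V_1))$, which also has $k$ nontrivial components. By the Frattini argument, used twice, there is $(x,y)\in X$ such that $x$ and $y$ normalize both $P$ and $Q$.

Consider a cycle of $y$ on the simple factors, of length $j$, and let $W_i$ be the part of $V_i$ supported on it. If $[W_2,{}_4y]=1$, then $y$ fixes a nontrivial element of $W_2$, represented by some $h\in Q$ supported on the cycle. On $W_1$ the element $h$ acts as a nontrivial $q$-element commuting with $y$, so $y$ and $yh$ cannot both act unipotently there. Replacing $y$ by $yh$ does not affect the other cycles. We can therefore arrange that $[W_1\times W_2,{}_4y]\neq1$ for every cycle. If $j>4$, then $(y-1)^4$ is injective on the sum of $j-4$ consecutive components of $W_1$. In all cases $|[W_1\times W_2,{}_4y]|\geq2^{j/5}$.

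By \eqref{lin} the images of $\partial_xw$ and $\partial_yw$ on $V_1$ and $V_2$ are supported on the active factors. So \eqref{rank} gives
$$2^{k/5}\leq\big(\rho_{V_1}(x,y)\rho_{V_2}(x,y)\big)^{l_0}\leq|T|^{l_0k'}.$$

Each coordinate of $w(xn,yn')$ depends on at most $l$ of the $2k$ coordinates of $(n,n')\in N\times N$, and each of the latter affects at most $l$ of the former. Hence there are at least $k'/l^2$ active factors whose coordinates depend on pairwise disjoint sets of variables. Each such coordinate is trivial with probability at most $1-|T|^{-l}$. The density of $X$ is thus at most $(1-|T|^{-l})^{k'/l^2}$.
\end{proof}

\begin{proposition}\label{fitting} If $G$ is finite and $Pr(G)\geq\epsilon$, then $[G:F(G)]$ is $\epsilon$-bounded.
\end{proposition}
\begin{proof} In this proof ``bounded'' means $\epsilon$-bounded. Along a chief series, $Pr(G)$ is at most the product of the largest densities of boxes for the factors. By Theorem \ref{quoted}(2) and Lemma \ref{simple}, the product of the orders of the nonabelian composition factors of $G$ is bounded. So the layer of any quotient of $G$ has bounded order.

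We may assume that $\Phi(G)=1$. Then $V=F(G)$ is a direct product of abelian minimal normal subgroups. The generalized Fitting subgroup contains its centralizer, so $C_G(V)/V$ embeds in the automorphism group of the layer of $G$ and has bounded order. For the same reason, in order to bound $H=G/C_G(V)$ it suffices to bound $A=F(H)$.

Take a normal series of $G$ which has $V$ as a factor and which refines $A$ into chief factors $W$. By Lemma \ref{markov} and \eqref{rank} there is a bounded number $n$ for which the set
$$Y=\Big\{y\in H;\ |[V,{}_4y]|\cdot\prod_W|[W,{}_4y]|\leq n\Big\}$$
has proportion at least $\epsilon/2$ in $H$. Choose $y\in Y$ such that $Y$ has proportion at least $\epsilon/2$ in $yA$.

Let $A_p$ and $V_p$ denote the Sylow $p$-subgroups of $A$ and $V$, and let $y_{p'}$ be the $p'$-part of $y$. If $W$ is a $p$-group, then $[W,y_{p'}]\leq[W,{}_4y]$. By coprime action, $\prod_pC_{A_p}(y_{p'})$ has index at most $n$ in $A$. Its core $B$ in $A$ has bounded index and is normal in $\langle y\rangle A$. On a chief $p$-factor of $\langle y\rangle A$ inside $B$ the group $A$ acts trivially and $y$ acts as a $p$-element. Hence $B$ lies in the hypercentre of $\langle y\rangle A$.

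Choose a coset $y_1B\subseteq yA$ in which $Y$ has proportion at least $\epsilon/2$, with $y_1\in Y$. The group $D=\langle y_1\rangle B$ is nilpotent. Therefore the function $\nu(g)=\prod_p|[V_p,g_{p'}]|$ satisfies $\nu(g^{-1}h)\leq\nu(g)\nu(h)$ on $D$. It is at most $n$ on $D\cap Y$. Since $A_p$ centralizes the completely reducible module $V_p$, we have $\nu(h)=|[V,h]|$ for $h\in B$. So $|[V,h]|\leq n^2$ for at least $\epsilon|B|/2$ elements $h\in B$.

Thus Theorem \ref{quoted}(1) applies to the subgroup $V$ of $V\rtimes B$, with $\epsilon/(2n^2)$ in place of $\epsilon$. Let $T$ and $U$ be the resulting subgroups. In the $T$-invariant series
$$1\leq[T,U]\leq U[T,U]\leq V$$
the outer factors have bounded order and $T$ centralizes the middle one. So a subgroup of bounded index in $B$ stabilizes the series. This subgroup is trivial, because $B$ is faithful on $V$ and induces a $p'$-group on each $V_p$. We conclude that $B$, and with it $A$, has bounded order.
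\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

We first treat groups with boundedly many generators. It will be essential that the index in the second part of the next proposition does not depend on $d$.

\begin{proposition}\label{local} Let $H$ be a $d$-generated finite group with $Pr(H)\geq\epsilon$, and let $K$ be a normal $p$-subgroup of index at most $q$.
\begin{enumerate}
\item $K$ has a characteristic subgroup $A$ of class at most $c$ and of $(d,p,q,\epsilon)$-bounded index.
\item $K$ has a normal subgroup of index at most $2/\epsilon$ and of $(d,p,q,\epsilon)$-bounded class.
\end{enumerate}
\end{proposition}
\begin{proof} Here ``bounded'' means $(d,p,q,\epsilon)$-bounded. Let $j\geq2$ be least such that $p^{j-1}\geq e(\epsilon)$. For a characteristic subgroup $N$ of $K$ define
$$k(N)=[N:N^{48p^{m_0}}],\quad A(N)=\lambda_{jk(N)+1}(N),\quad N^*=A(N)^{p^j}A(N)'.$$
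If $N$ has bounded index, then it has boundedly many generators, and Theorem \ref{zelm}(1) shows that $N^*$ has bounded index too.

Put $N_0=K$ and $N_{i+1}=N_i^*$. The numbers $Pr(H/N_i)$ are nonincreasing and lie in $[\epsilon,1]$. So $Pr(H/N_{i+1})>(1-\delta)Pr(H/N_i)$ for some $\epsilon$-bounded $i$. Write $N=N_i$, $k=k(N)$ and $A=A(N)$. In $H/N^*$ some $(N/N^*)$-box has density greater than $1-\delta$. By Theorem \ref{key} the subgroup $N^{48p^{m_0}}$ centralizes each of the $j$ elementary abelian factors of the power series of $A/N^*$. Hence $N$ induces on each factor $W$ a $p$-group of order at most $k$, and $[W,{}_kN]=1$.

Define $A_0=A$ and $A_{h+1}=A_h^p[A_h,N]$. We have just shown that $A_{jk}\leq A^{p^j}A'$. The three subgroup lemma and induction on $g$ give $[A_h,\lambda_g(N)]\leq A_{h+g}$, so $A'\leq A_{jk+1}$. Thus $A_{jk}$ and $A_{jk+1}$ coincide modulo $A^{p^j}$, which in a finite $p$-group forces $A_{jk}\leq A^{p^j}$. Therefore
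$$A'\leq A^{p^j}.$$
In particular $A$ is powerful, and so $[\gamma_h(A)^{p^j},A]\leq\gamma_{h+1}(A)^{p^j}$ for all $h$ (see \cite[Chapter 11]{khukhro}). Combining this with Corollary \ref{class} we get
$$\gamma_{c+1}(A)\leq\gamma_c(A)^{p^j}\leq\gamma_{c+1}(A)^p.$$
So $\gamma_{c+1}(A)=1$, and the first part is proved.

Now let $V=A/A'$, written additively. By Lemma \ref{markov} and \eqref{rank} there is an $\epsilon$-bounded integer $n$ such that $|V(y-1)^4|\leq n$ for at least $\epsilon|H|/2$ elements $y$. Take one of them, and put $t=y-1$ and $f=[H:A]$. As operators on $V$ we have $(1+t)^f=1$, so $ft\in t^2\mathbb Z[t]$ and $f^3t\in t^4\mathbb Z[t]$. It follows that $y$ centralizes $V_0=n!f^3V$. Hence $D=C_K(V_0)$ is a normal subgroup of index at most $2/\epsilon$ in $K$. Since $A$ has bounded index and boundedly many generators, $V_0$ is a central subgroup of bounded index in the $p$-group $D/A'$. Thus $D/A'$ has bounded class, and by Theorem \ref{hall} so does $D$.
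\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] By Proposition \ref{fitting} the index of $F=F(G)$ is $\epsilon$-bounded. By Corollary \ref{class} the Sylow $p$-subgroup of $F$ has class less than $c$ unless $p$ divides $e(\epsilon)$. For each of the remaining primes apply Proposition \ref{local}(1) to $G/O_{p'}(F)$. The direct product of the subgroups so obtained and the other Sylow subgroups of $F$ is as required.
\end{proof}

The next lemma allows us to remove the bound on the number of generators.

\begin{lemma}\label{sub} Let $P$ be a normal $p$-subgroup of index at most $q$ in a finite group $G$ with $Pr(G)\geq\epsilon$. For any $g_1,\dots,g_d\in P$ there are $x,y\in G$ such that
$$Pr(\langle x,y,g_1,\dots,g_d\rangle)\geq\epsilon_1,\quad\text{where }\ \epsilon_1=\epsilon/(qp^{q+1})^2.$$
\end{lemma}
\begin{proof} Choose a $P$-box $X$ of density at least $\epsilon$, and let $F$, $S$, $U$ be as in Lemma \ref{perm}. Modulo $\langle z_1,\dots,z_d\rangle^F$ the group $F$ is free of rank $2$ and $S$ has rank at most $q+1$. So $[F:U]\leq qp^{q+1}$.

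Let $\bar U$ be the image of $U$ in the finite group obtained by factoring $F$ by the laws of $G$. Choose $u,v\in\bar U$ and $(x,y)\in X$ independently and uniformly. By Lemma \ref{perm} the pair $(xu(x,y,{\bf g}),yv(x,y,{\bf g}))$ is uniformly distributed in $X$, so it satisfies $w=1$ with probability at least $\epsilon$. We can fix $(x,y)$ so that this remains true. The values of $u$ and $v$ are then independent uniform elements of a subgroup of index at most $qp^{q+1}$ in $\langle x,y,g_1,\dots,g_d\rangle$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] As in the proof of Theorem \ref{main2}, we may suppose that $G$ has a normal $p$-subgroup $P$ of index $q$, where $p$ and $q$ are $\epsilon$-bounded. We need a characteristic subgroup of $P$ of $\epsilon$-bounded index which is $m$-Engel for an $\epsilon$-bounded $m$.

Let $\epsilon_1$ be as in Lemma \ref{sub}, and put $k=\lceil2/\epsilon_1\rceil$ and $d=(k+1)+3k(k+1)^2$. By that lemma and Proposition \ref{local}(2), there is an $\epsilon$-bounded number $c_1$ such that every $d$-generated subgroup of $P$ has a normal subgroup of index at most $k$ and class at most $c_1$.

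Let $E$ be the set of $g\in P$ such that, for all $h_1,\dots,h_{3k}\in P$, the normal closure of $g$ in $\langle g,h_1,\dots,h_{3k}\rangle$ has class at most $c_1$. This set contains $1$ and is invariant under inversion and under automorphisms of $P$. We claim that for any $g_0,\dots,g_k\in P$ there are $i\neq j$ with $g_i^{-1}g_j\in E$. Otherwise, for each $i\neq j$ select $3k$ elements witnessing that $g_i^{-1}g_j\notin E$. Together with $g_0,\dots,g_k$ all these elements generate a $d$-generated subgroup. Two of the $g_i$ are congruent modulo its normal subgroup of index at most $k$ and class at most $c_1$, which contradicts the selection.

A maximal family with $g_i^{-1}g_j\notin E$ for all $i\neq j$ therefore has at most $k$ members, and the sets $g_iE$ cover $P$. So $|E|\geq|P|/k$. The characteristic subgroup $\langle E\rangle$ has index at most $k$, and by \cite[Lemma 2.1]{eberhard} each of its elements is a product $g=g_1\cdots g_{3k}$ with $g_i\in E$. Let $h\in P$. In $\langle g_1,\dots,g_{3k},h\rangle$ each $g_i$ has normal closure of class at most $c_1$. By Fitting's theorem $g$ lies in a normal subgroup of class at most $3kc_1$. Hence $[h,{}_mg]=1$ with $m=3kc_1+1$, and $\langle E\rangle$ is $m$-Engel.
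\end{proof}

\section{Profinite groups}

We close by deriving the statements about infinite groups.

\begin{proof}[Proof of Theorem \ref{profinite}] Every finite continuous quotient $Q$ of $G$ has $Pr(Q)\geq Pr(G)$. By Theorem \ref{main} there are $k$ and $m$ such that each $Q$ has a normal $m$-Engel subgroup of index at most $k$. The sets of all such subgroups form an inverse system of nonempty finite sets. An element of its limit determines an open normal $m$-Engel subgroup of $G$. This subgroup is locally nilpotent by Wilson's theorem \cite{wilson} that finitely generated residually finite $m$-Engel groups are nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rf}] Apply Theorem \ref{profinite} to the profinite completion of $G$ and intersect the resulting open subgroup with $G$. This gives a locally nilpotent $m$-Engel subgroup of finite index. If $G$ is finitely generated, then so is this subgroup, which is therefore nilpotent.
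\end{proof}

\end{document}
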